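\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}

\title{Enumeration of labelled planar graphs\\ with a forbidden 3-connected subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Noy, Requil\'e and Ru\'e asked for the number of labelled planar graphs that contain no copy of a fixed graph $H$. We answer this question for all but finitely many 3-connected planar graphs $H$. The number of such graphs on $n$ vertices is asymptotically $g\cdot n^{-7/2}\gamma_H^n\,n!$, for constants $g$ and $\gamma_H$ depending on $H$. The same holds for induced copies, for connected graphs, and for large families of forbidden graphs. The proof rests on a stability theorem for planar maps: forbidding any sufficiently rare local configuration preserves the universal term $n^{-5/2}$, however its occurrences overlap.
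\end{abstract}

%
%
\section{Introduction and statement of results}

A graph is \emph{$H$-free} if none of its subgraphs is isomorphic to $H$. In their work on 4-regular planar graphs, Noy, Requil\'e and Ru\'e \cite{NRR} list the enumeration of $H$-free planar graphs among the open problems of the area. They also describe the answer that experience suggests. Gim\'enez and Noy \cite{GN}, building on \cite{BGW}, proved that the number of labelled planar graphs on $n$ vertices is asymptotically
\begin{equation}\label{eq:pattern}
 g\cdot n^{-7/2}\,\gamma^n\,n!,\qquad \gamma\approx 27.23,
\end{equation}
and the exponent $-7/2$ reappears for cubic and for 4-regular planar graphs \cite{NRRc,NRR}. It comes from the term $n^{-5/2}$ in the enumeration of rooted planar maps.

Each of these results starts from an exactly solvable family of maps. The general explanations of the exponent also assume an exact equation, either a positive catalytic equation \cite{DNY} or a generating function for the 3-connected members whose singular behaviour is already known \cite{GNR}. No such equation is available for a general $H$, because copies of $H$ can overlap in arbitrarily large two-dimensional clusters.

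For 2-connected $H$, the results of McDiarmid, Steger and Welsh \cite{MSW} show that $H$-free planar graphs have a growth constant. Precise estimates have been obtained in tree-like classes, such as triangle-free series-parallel graphs \cite{DRR}, and for triangle-free cubic planar graphs \cite{NRRc}. For maps, Drmota, Hainzl and Wormald \cite{DHW} proved central limit theorems for pattern counts. To our knowledge, no precise estimate for $H$-free planar graphs was known for any 3-connected planar $H$.

Our main result establishes the pattern \eqref{eq:pattern} for all such $H$ with finitely many exceptions.

\begin{theorem}\label{thm:main}
There is an integer $h_0$ such that the following holds for every 3-connected planar graph $H$ with at least $h_0$ vertices.

(a) The number $c_n$ of connected labelled $H$-free planar graphs on $n$ vertices is asymptotically
\[
 c_n\sim c_H\cdot n^{-7/2}\cdot\gamma_H^n\cdot n!,
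\]
where $c_H$ and $\gamma_H$ are positive constants.

(b) The number $g_n$ of labelled $H$-free planar graphs on $n$ vertices is asymptotically
\[
 g_n\sim g_H\cdot n^{-7/2}\cdot\gamma_H^n\cdot n!,
\]
where $g_H=c_H\exp\big(\sum_{k\ge1}c_k\gamma_H^{-k}/k!\big)$.

The same statements hold, with other constants, if only induced copies of $H$ are forbidden.
\end{theorem}

Many graphs can be forbidden at once. For a finite family $\cH$ of graphs put
\[
 \varepsilon(\cH)=\sum_{H\in\cH}0.995^{|V(H)|}.
\]

\begin{theorem}\label{thm:families}
There is a constant $A$ with the following property. Let $\cH$ be a finite non-empty family of 3-connected planar graphs, and let $h$ be the largest order of a member. If $\varepsilon(\cH)\le h^{-A}$, then the conclusions of Theorem \ref{thm:main} hold for the planar graphs that contain no member of $\cH$ as a subgraph. They also hold for those that contain no member as an induced subgraph.
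\end{theorem}

Both theorems come from a stability property of planar maps in which the forbidden configuration is arbitrary. Give a rooted planar map with $e$ edges the weight $12^{-e}$; the total weight is $4/3$. Balls around vertices are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:maps}
There is a constant $A$ with the following property. Let $r\ge2$ and let $\cB$ be any set of balls of radius $r$. Suppose that the maps in which the ball around the root vertex belongs to $\cB$ have total weight at most $r^{-A}$. Then the number $m_n$ of rooted planar maps with $n$ edges in which no ball belongs to $\cB$ is asymptotically
\[
 m_n\sim m\cdot n^{-5/2}\cdot\sigma^{-n},
\]
where $m$ and $\sigma$ are positive constants.
\end{theorem}

The proof has three ingredients.
\begin{itemize}
\item Every large 3-connected graph is exponentially unlikely to occur at a given vertex of a random map. This follows from an inequality on face degrees and four numerical checks.
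\item We apply inclusion--exclusion to a well-separated subset of the occurrences. The resulting expansion converges beyond the critical point, because balls in random maps have polynomial volume.
\item Each cluster in the expansion acts as a single vertex with a small signed weight. The equations for maps with such weights can be analysed at their singularity.
\end{itemize}
Cluster expansions are a standard tool of statistical mechanics \cite{KP}. The idea of treating a piece with several boundaries as one vertex or face, with a self-consistent weight, comes from the work of Borot, Bouttier and Guitter on loop models \cite{BBG} and from Borot's stuffed maps \cite{Bor}. We also use the peeling process in the form given by Budd \cite{Bud}. The passage from 3-connected to connected graphs follows \cite{GN,GNR}.

\paragraph{Remark.}
We have not computed $h_0$, and the proof would give a very large value. Small graphs such as $K_4$ are therefore not covered, and neither are graphs $H$ that are not 3-connected. Some hypothesis on $H$ is needed, since $K_{1,3}$-free graphs are unions of paths and cycles and do not follow \eqref{eq:pattern}.

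\medskip
Section \ref{sec:prelim} collects definitions and classical equations. Section \ref{sec:rare} contains the estimates on rare neighbourhoods. Sections \ref{sec:maps} and \ref{sec:graphs} derive the equations for maps and for graphs, and Section \ref{sec:asymptotic} proves the three theorems.

%
%
\section{Preliminaries}\label{sec:prelim}

\subsection{Planar graphs and maps}

Graphs are simple and labelled. Maps are planar and connected, may have loops and multiple edges, and are rooted at a half-edge. We write $o$ for the root vertex.

We use Tutte's decomposition into blocks, and of blocks into series, parallel and 3-connected parts \cite{Tut66}. A \emph{3-connected component} is a simple 3-connected graph on a subset of the vertices, and each of its edges stands for a two-pole network. A set of at least four vertices lies in one 3-connected component if and only if no two of them are separated by at most two vertices.

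The \emph{distance} between two vertices of a map is the least number of steps needed to go from one to the other, where a step joins two vertices on a common face.

A \emph{patch} is a connected plane map with dangling half-edges, called \emph{stubs}, in some of its corners. Its faces that contain stubs are \emph{holes}. Its size $|P|$ is the number of its half-edges, stubs included. A patch \emph{occurs} in a map if it is a submap whose stubs are exactly the remaining half-edges at its vertices. After the patch is contracted to a vertex, the content of a hole with $\ell$ stubs becomes a map with root degree $\ell$, which we call a \emph{filling}. The fillings of different holes can be chosen independently.

For a set $Y$ of vertices, the \emph{ball} $B_r(Y)$ consists of the boundaries of all faces incident with a vertex at distance less than $r$ from $Y$, together with stubs. Its vertices are those at distance at most $r$ from $Y$. Whether an occurrence of a patch equals $B_r(Y)$ does not depend on the fillings.

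\begin{lemma}\label{lem:local}
Let $U$ be a set of at least four vertices of a map, connected under the relation of sharing two faces. Then $B_2(U)$ determines whether $U$ lies in one 3-connected component and, if it does, which pairs in $U$ are edges of that component.
\end{lemma}

\begin{proof}
Two vertices are separated by at most two vertices exactly when they are separated by a closed curve that passes through at most two vertices and two faces and meets no edge. If such a curve separates $U$, it passes through a vertex of $U$ or a face incident with $U$. It therefore lies in $B_2(U)$.

Two vertices of a 3-connected component are adjacent in it if and only if they share two faces of the map. Indeed, a face containing both is either a face of the component or an inner face of the network between them, and non-adjacent vertices of a 3-connected plane graph share at most one face.
\end{proof}

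\subsection{Generating functions of maps}

Give weight $s$ to each edge and weight $q_d$ to each non-root vertex of degree $d$. Let $F_\ell$ be the generating function of maps with root degree $\ell$. Then $F_0=1$, and contracting the root edge gives Tutte's equation \cite{Tut68}
\begin{equation}\label{eq:tutte}
 F_\ell=s\sum_{d\ge1}q_dF_{\ell+d-2}+s\sum_{k=0}^{\ell-2}F_kF_{\ell-2-k}\qquad(\ell\ge1).
\end{equation}

Its solution is classical (see \cite[Chapter 3]{Eyn} and \cite{BG}, where the dual form is used). Write $[\varphi]_k$ for the coefficient of $\zeta^k$ in $\varphi(S+\omega(\zeta+\zeta^{-1}))$, and put
\[
 R=\omega^2,\qquad U(\xi)=\xi/s-\sum_{d\ge1}q_d\xi^{d-1},\qquad \varphi_\ell(\xi)=\frac{\xi^{\ell+1}}{\ell+1}.
\]
Then $R$ and $S$ are the power series in $s$ without constant term that satisfy
\begin{equation}\label{eq:E}
 E_1:=[U]_0=0,\qquad E_2:=\omega[U]_1-1=0,
\end{equation}
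and
\begin{equation}\label{eq:G}
 F_\ell=G_\ell(R,S,q):=[\varphi_\ell]_1/\omega+\sum_{k\ge2}k[\varphi_\ell]_k[U]_k .
\end{equation}
The expressions $sE_1$, $sE_2$ and $G_\ell$ are affine in $q$, with coefficients that are polynomials in $R,S,s$.

We need three consequences of the identity $k[\varphi]_k=\omega([\varphi']_{k-1}-[\varphi']_{k+1})$. First, if $|S|+2|\omega|\le x$ with $x\in[1/2,1]$, then
\begin{equation}\label{eq:Gbound}
 |G_\ell|\le Cx^\ell\Big(1+\sum_d|q_d|x^d\Big).
\end{equation}
Second, put $\alpha_\pm=S\pm2\omega$. For fixed $q$,
\begin{equation}\label{eq:dE}
 dE_1\pm dE_2/\omega=([U']_0\pm[U']_1)\,d\alpha_\pm-(S\pm\omega)s^{-2}ds .
\end{equation}
Third, at a solution of \eqref{eq:E} with $R\ne0$, the differentials with respect to $(R,S)$ satisfy
\begin{equation}\label{eq:stationary}
 dG_\ell=\omega[\xi^\ell]_1\,dE_1+[\xi^\ell]_2\,dE_2 .
\end{equation}
To check \eqref{eq:stationary}, write $a_k=[\xi^\ell]_k$ and $u_k=[U']_k$. The derivatives of $\Sigma=\sum_{k\ge1}k[\varphi_\ell]_k[U]_k$ telescope to
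\[
 \partial_S\Sigma=\omega(a_1u_0+a_0u_1),\qquad \partial_\omega\Sigma=2\omega(a_0u_0+a_1u_1).
\]
Hence $d\Sigma=\omega a_1dE_1+a_0dE_2$, while $G_\ell=\Sigma-(a_0-a_2)E_2$.

\paragraph{The unperturbed model.}
This is the case $q_d=t>0$ for all $d$. Introduce $\kappa>0$ by
\[
 t=\frac{\kappa^3(2+\kappa)}{1+2\kappa},\qquad Q=\frac1{2(1+\kappa+\kappa^2)},\qquad s_c=(1+2\kappa)Q^2,\qquad c=1-\kappa^2Q .
\]
Then $1/2<c<1$, $3c-1=(2+\kappa)^2Q$ and $s_ct=(1-c)^{3/2}(3c-1)^{1/2}$. For $t=1$ we have $\kappa=1$ and $s_c=1/12$.

System \eqref{eq:E} is now a positive aperiodic fixed-point system for $(R,S)$, and
\[
 [U']_0\pm[U']_1=1/s-t(1-\alpha_\pm)^{-3/2}(1-\alpha_\mp)^{-1/2}.
\]
Substitution shows that $(\alpha_+,\alpha_-)=(c,2-3c)$ solves it at $s=s_c$. At that point the displayed expression is positive for the lower sign. For the upper sign it vanishes and has negative derivative in $\alpha_+$. So $s_c$ is the radius of convergence, and \eqref{eq:dE} gives the following facts.
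\begin{itemize}
\item[(U1)] The Jacobian of $(sE_1,sE_2)$ in $(R,S)$ is invertible for $|s|\le s_c$, $s\ne s_c$.
\item[(U2)] The Jacobian in $(S,s)$ is invertible for $0\le s\le s_c$. Thus $S$ and $s$ are analytic functions of $R$ on an interval $[0,R_c(t)]$. The derivative $\partial_Rs$ is positive on $[0,R_c(t))$ and has a simple zero at $R_c(t)$.
\end{itemize}

Let $f_\ell$ be the value of $F_\ell$ at $s_c$, and let $f(u)=\sum f_\ell u^\ell$. Solving the quadratic equation to which \eqref{eq:tutte} reduces gives
\begin{equation}\label{eq:f}
 2s_cu^2f(u)=1+\frac{s_ctu^2-(1-cu)^{3/2}(1+(3c-2)u)^{1/2}}{1-u}.
\end{equation}
In particular
\begin{equation}\label{eq:fasym}
 f_\ell\asymp c^\ell\ell^{-5/2}\qquad(\ell\ge1).
\end{equation}
We denote by $\mu$ the finite measure that gives weight $t^{v-1}s_c^{e}$ to a rooted map with $v$ vertices and $e$ edges.

Let $M=\sum_\ell F_\ell$ count all rooted maps, let $z$ count the networks of maps, and let $T(t,z)$ be the exponential generating function of 3-connected planar graphs by vertices and edges. Tutte's decomposition gives \cite{Tut63,MS}
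\begin{equation}\label{eq:decomp}
 w=sM^2,\qquad M=1+(1+t)w+twz,\qquad
 z=w+\frac{tz^2}{1+tz}+\frac{z^2}{1+z}+\frac4{t^2}\,\partial_zT .
\end{equation}
Here $w$ is the weight of an edge of a block, together with the maps inserted in two of the corners. At $s=s_c$,
\[
 M_c=\frac2{(2+\kappa)(1+2\kappa)Q},\qquad z_c=\frac3{4\kappa(2+\kappa)} .
\]

\paragraph{Planar graphs.}
We use the following results of \cite{BGW} and \cite{GN}, whose parameter is $\tau=1/(1+2\kappa)$. The series $D(t)$ of planar networks has radius of convergence $t_0\approx0.0381911$, which corresponds to $\kappa_0\approx0.29825$. It satisfies $D(t_0)=z_c(t_0)$ and $0<D'(t_0)<\infty$. The value $\tau_0\approx 0.62637$ is the root of $Y(\tau)=1$, where $Y$ is the explicit function of \cite[Section 2]{GN}; differentiating it gives $Y'(\tau_0)>0$. The series of vertex-rooted connected planar graphs has an expansion
\begin{equation}\label{eq:GN}
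 t_0-c_2X^2+c_3X^3+O(X^4),\qquad X=\sqrt{1-\gamma x},\qquad c_2,c_3>0 .
\end{equation}

\subsection{Negligible perturbations}

We shall argue along a sequence of forbidden configurations whose range $r$ tends to infinity. Throughout, $t$ lies in a fixed compact set, and constants denoted by $C$ do not depend on $r$.

A quantity is \emph{negligible} if it is $O(r^{-K})$ for every $K$. A \emph{thin neighbourhood} of a compact set is its complex $r^{-K}$-neighbourhood, for some fixed $K$. Two analytic functions are \emph{close} if their difference is negligible on a thin neighbourhood of the set under consideration.

By Cauchy's estimates, closeness is preserved by differentiation, by integration along bounded paths, and by composition with fixed analytic functions. Suppose that a fixed analytic system has an invertible Jacobian along a compact set of solutions. Then, by the contraction principle, a close system has a locally unique solution that is close to the original one.

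%
%
\section{Rare neighbourhoods}\label{sec:rare}

\subsection{The volume of balls}

Call a set of vertices \emph{linked} if it is connected under the relation of being at distance one.

\begin{lemma}\label{lem:volume}
There are $C,\lambda_0>0$ such that, for all $r,m\ge1$,
\[
 \sum_N\mu(N)\sum_Y\exp\big(\lambda_0r^{-4}|B_r(Y)|\big)\le C^m,
\]
where $Y$ ranges over the linked sets of $m$ vertices of the map $N$ that contain $o$.
\end{lemma}

\begin{proof}
Suppose first that $m=1$. Apply the Cori--Vauquelin--Schaeffer bijection \cite{CS} to the vertex--face incidence quadrangulation of $N$. It produces a plane tree with as many edges as $N$. The tree has positive labels, which change by at most one along each edge, and its root has label $1$.

The vertices of $N$ at distance $j\ge1$ from $o$ become the tree vertices with label $2j$, and the faces become those with odd labels. The corners with label $i$ correspond to the edges of the quadrangulation between levels $i-1$ and $i$. Hence $|B_r(o)|$ is at most the number of corners with label at most $2r+1$.

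Put $\epsilon_i=e^\lambda$ for $i\le2r+1$ and $\epsilon_i=1$ otherwise. Put $t_i=t$ for even $i$ and $t_i=1$ for odd $i$. Decomposing trees at the root, as in \cite{BDG}, shows that $\sum\mu(N)e^{\lambda|B_r(o)|}\le P_1/s_c$, where $(P_i)$ is the least non-negative solution of
\[
 P_0=0,\qquad P_i=\frac{s_ct_i\epsilon_i}{1-\epsilon_i(P_{i-1}+P_i+P_{i+1})}.
\]
We exhibit a supersolution. Let $(\pi_i,v_i)$ be $(\kappa^2Q,\kappa)$ for even $i$ and $(Q,1)$ for odd $i$. Put $y_i=(i+1)^{-2}$ and $P_i'=\pi_i-\delta v_iy_i$. Expanding,
\[
 P'_i(1-P'_{i-1}-P'_i-P'_{i+1})=s_ct_i+\delta\pi_iv_{i+1}(y_{i-1}-2y_i+y_{i+1})-O(\delta^2y_i^2).
\]
For a small fixed $\delta$, the right-hand side exceeds $s_ct_i$ by at least a constant times $(i+1)^{-4}$. So $(P_i')$ is a supersolution when $\lambda$ is a small constant times $r^{-4}$.

Now fix $u>1$ with $u^2c<1$. By \eqref{eq:fasym} and the Cauchy--Schwarz inequality, for a suitable $\lambda_0$,
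\begin{equation}\label{eq:vol}
 \sum_N\mu(N)\,u^{\deg o}\exp\big(\lambda_0r^{-4}|B_r(o)|\big)\le C .
\end{equation}

For general $m$, draw a plane tree on $Y$ with $m-1$ new edges inside faces, and contract it to the root. This does not increase the distance from $Y$ to any vertex, and it divides the weight by $t^{m-1}$. A map with root degree $\ell$ arises in at most $4^m\binom{\ell+2m}{2m}\le C^mu^\ell$ ways. The lemma follows from \eqref{eq:vol}.
\end{proof}

\subsection{Clusters}

Suppose that some vertices are declared \emph{suspect}, and that whether $v$ is suspect is determined by $B_r(v)$. A \emph{cluster} is a non-empty set $A$ of suspect vertices, at pairwise distances greater than $2r$, such that $B_{3r}(A)$ is connected.

\begin{lemma}\label{lem:cluster}
If $\mu(o\text{ is suspect})$ is negligible, then so is
\[
 \sum_N\mu(N)\sum_{A\ni o}\exp\big(r^{-6}|B_{6r}(A)|\big),
\]
where $A$ ranges over the clusters of $N$.
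\end{lemma}

\begin{proof}
We split the clusters with $k$ elements according to the size of their ball.

\emph{Clusters with $|B_{6r}(A)|>kr^6$.}
Such a cluster lies in a linked set $Y$ with $m\le6rk$ vertices, and $Y$ has $2^m$ subsets. By Lemma \ref{lem:volume} with radius $6r$, these clusters contribute at most
\[
 C^{rk}\exp\big(-\tfrac12\lambda_0(6r)^{-4}kr^6\big).
\]
The sum of this bound over $k\ge1$ is negligible.

\emph{Clusters with $|B_{6r}(A)|\le kr^6$.}
Put
\[
 \eta=\sum_{N:\ o\text{ suspect}}\mu(N)\,|B_r(o)|^{7/2}.
\]
This is negligible, by the Cauchy--Schwarz inequality and Lemma \ref{lem:volume}. The \emph{value} of a patch is the $\mu$-measure of the maps that extend it. It equals the weight of the patch times the product of $f_\ell$ over its holes.

We explore the pair $(N,A)$, starting from $B_r(o)$ with $o$ discovered. The possible initial patches have total value at most $\eta$. At each step we select, by a fixed rule, a stub that borders a face incident with a vertex at distance less than $6r$ from a discovered element of $A$. Distances are measured in the explored patch. We then reveal the edge of this stub. There are two kinds of steps.
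\begin{itemize}
\item[(i)] The edge ends at another stub, or at a new vertex outside all the balls $B_r(v)$, $v\in A$. We add the edge and, in the second case, the new vertex with its stubs. By \eqref{eq:tutte}, the values of all possible results add up to at most the current value.
\item[(ii)] The edge ends at a new vertex of a ball $P=B_r(v)$ with $v\in A$. These balls are vertex-disjoint, so no part of $P$ has been explored. We add all of $P$ and declare $v$ discovered.
\end{itemize}
In a step of kind (ii), suppose that the edge joins a hole with $\ell$ stubs to a hole of $P$ with $d$ stubs. The current value is multiplied by the value of $P$ and by
\[
 \frac{s_ct\,f_{\ell+d-2}}{f_\ell f_d}\le Cd^{5/2},
\]
where we used \eqref{eq:fasym}. There are at most $|P|$ choices for the stub of $P$. So the possible results of a step of kind (ii) have total value at most $C\eta$ times the current value.

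Every selected stub is a half-edge of $B_{6r}(A)$, so there are at most $kr^6$ steps. When no stub can be selected, the ball of radius $6r$ around the discovered elements has been explored. Since $B_{3r}(A)$ is connected, all of $A$ has then been discovered. Thus exactly $k-1$ steps are of kind (ii). Summing over their positions, these clusters contribute at most
\[
 e^k\binom{kr^6}{k-1}(C\eta)^k\le(Ce^2r^6\eta)^k .
\]
The sum over $k\ge1$ is again negligible.
\end{proof}

\subsection{Large 3-connected graphs are rare}

\begin{lemma}\label{lem:faces}
If a 3-connected plane graph has $e$ edges and face degrees $d_1,\dots,d_n$, then
\[
 2e\le1+\sum_{i=1}^n\min(d_i+2,8).
\]
\end{lemma}

\begin{proof}
We work in the dual, which is simple and 3-connected. Call a vertex \emph{big} if its degree is at least $6$, and \emph{small} otherwise. Suppose that there are $b$ big vertices and that the small vertices induce $k$ components.

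If $k\ge2$, every component has at least three big neighbours. Contracting the components gives a bipartite planar graph with $k+b$ vertices and at least $3k$ edges. Hence $k\le2b+1$ in all cases.

The big vertices span at most $3b$ edges, and a component with $m$ vertices spans at least $m-1$. Therefore
\[
 e\le3b+k+\sum_{\text{small}}(d_i-1).
\]
Adding the inequality $e\le3n$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:rare}
There is a compact interval $I$, with $t_0$ in its interior, such that the following holds for $t\in I$. Let $\cH$ be a family of 3-connected planar graphs of order at most $h$. Then the maps in which $o$ belongs to a copy of a member of $\cH$ inside a 3-connected component have $\mu$-measure at most $C(h^2\varepsilon(\cH)+c^h)$.
\end{lemma}

\begin{proof}
Let $H$ be a 3-connected plane graph with $v$ vertices, $e$ edges and face degrees $d_1,\dots,d_n$. Suppose that $H$ is a subgraph of a 3-connected component. Take the part of the component inside a face of $H$ of degree $d$, and join a new outer vertex to the $d$ boundary vertices. The result is 3-connected. Let $W_d$ be the total weight of all contents of a $d$-gon with this property, with weight $t$ per inner vertex and $z_c$ per inner edge.

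By Tutte's decomposition, the maps with a marked copy of $H$ in a 3-connected component, rooted in a fixed way at a given directed edge of $H$, have measure at most
\begin{equation}\label{eq:moment}
 t^{v-1}z_c^{e}\prod_iW_{d_i}.
\end{equation}

To bound $W_d$, start from such a content. Substitute networks for its inner edges, add a possibly empty network along each side, and insert maps in the corners. By uniqueness of the decomposition we obtain distinct fillings of the $d$-gon. The $\ell$ stubs of an arbitrary filling can be distributed among the $d$ corners in $\binom{\ell+d-1}{d-1}$ ways. Hence
\[
 \big(M_c(1+z_c)\big)^dW_d\le\sum_\ell\binom{\ell+d-1}{d-1}f_\ell=[y^d]\,\frac y{1-y}\,f\Big(\frac1{1-y}\Big).
\]
By \eqref{eq:f}, for $d\ge3$ this becomes $W_d\le\frac t2\Lambda^db_d$, where
\[
 \Lambda=\frac{2(2+\kappa)^2}{\kappa(3+2\kappa)},\qquad
 b_d=[y^d](1-y)^{3/2}(1-\nu y)^{1/2},\qquad \nu=\frac{\kappa^2}{(2+\kappa)^2}.
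\]
We have $b_3=(1-\nu)^3/16$. Moreover $b_d\le[y^d](1-y)^{3/2}$. Indeed, when the second factor is expanded, the only positive correction comes from the linear term of $(1-y)^{3/2}$. It is outweighed by the correction from the quadratic term, because $\nu<1/4$. Thus
\[
 b_4\le\tfrac3{128},\qquad b_5\le\tfrac3{256},\qquad b_d\le\tfrac7{1024}\quad(d\ge6).
\]

Put
\[
 \beta=tz_c\Lambda^2=\frac{3(2+\kappa)^4}{(1+2\kappa)(3+2\kappa)^2}.
\]
By Euler's formula and Lemma \ref{lem:faces}, the quantity \eqref{eq:moment} is at most
\[
 t\,\beta^e\prod_i\frac{b_{d_i}}2\le C\prod_i\Big(\tfrac12\,b_{d_i}\,\beta^{\min(d_i+2,8)/2}\Big).
\]
At $\kappa_0$ we have $\beta\approx4.0531$ and $\nu\approx0.016841$. The factors of the last product are then bounded as follows:
\[
 \begin{array}{c|cccc}
 d&3&4&5&\ge6\\\hline
 \text{factor}&0.983&0.781&0.786&0.923
 \end{array}
\]
They are all below $0.99$ on a small interval $I$ around $t_0$. Since $n\ge v/2$, the quantity \eqref{eq:moment} is at most $C\cdot0.995^v$.

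Finally, there are $O(h)$ choices for the embedding and the directed edge of $H$. Moving the root around $o$ costs a factor at most $h$ if $\deg o\le h$. The maps with $\deg o>h$ have measure $O(c^h)$.
\end{proof}

%
%
\section{Equations for maps avoiding a rare configuration}\label{sec:maps}

We treat two settings together.
\begin{itemize}
\item[(I)] \emph{Forbidden balls.} Here $t=1$. A vertex $v$ is both \emph{suspect} and \emph{bad} if $B_r(v)\in\cB$.
\item[(II)] \emph{Forbidden graphs.} Here $t\in I$ and $r=h+1$. A vertex is \emph{suspect} if it belongs to a copy of a member of $\cH$ inside a 3-connected component. Each edge of each component is independently \emph{real} with probability $p$, and \emph{virtual} otherwise. A vertex is \emph{bad} if it belongs to such a copy made of real edges. In the induced version, we also require that no other real edge of the component joins two vertices of the copy.
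\end{itemize}
In setting (II), $p$ ranges over a compact subinterval of $(0,1)$; in setting (I) it plays no role. By Lemma \ref{lem:local}, whether $v$ is suspect is determined by $B_r(v)$. The same lemma, applied to the union of two intersecting copies, decides whether they lie in the same component. So the joint law of the events that given vertices are bad is determined by the ball of radius $r$ around these vertices.

We assume that $\mu(o\text{ is suspect})$ is negligible, and we study
\[
 M(t,s,p)=\sum_Nt^{v(N)-1}s^{e(N)}\Pr(N\text{ has no bad vertex}).
\]

\paragraph{Inclusion--exclusion.}
Give the vertices independent uniform labels in $[0,1]$. A \emph{leader} is a bad vertex whose label is the smallest among the bad vertices within distance $2r$ of it. There is a bad vertex if and only if there is a leader. Hence
\[
 \Pr(\text{no bad vertex})=\sum_A(-1)^{|A|}\Pr(\text{all elements of }A\text{ are leaders}).
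\]
Each term factors over the connected components of $B_{3r}(A)$. A \emph{polymer} is a pair $(P,A)$, where $A$ is a cluster and $P=B_{3r}(A)$. Its weight is
\[
 \phi(P,A)=(-1)^{|A|}\Pr(\text{all elements of }A\text{ are leaders}),
\]
which does not depend on the fillings of $P$. Thus $\Pr(\text{no bad vertex})$ is the sum, over all sets of vertex-disjoint polymers occurring in $N$, of the product of their weights.

The weight $\phi$ is a polynomial in $p$. A component with $m\ge4$ vertices in $P$ has at most $3(m-2)$ edges among them. By the tree structure of the decomposition, these numbers $m-2$ add up to at most the number of vertices of $P$. So, for complex $p$,
\begin{equation}\label{eq:phi}
 |\phi(P,A)|\le(|p|+|1-p|)^{3|P|}.
\end{equation}

\paragraph{The effective vertex weights.}
Let $F_\ell$ now count the maps with root degree $\ell$ that carry a set of vertex-disjoint polymers not containing $o$, with the polymer weights included. The root edge is a loop, or leads to a vertex outside the polymers, or is a stub of a polymer.

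In the last case we contract the polymer into $o$. The hole through which it was entered behaves like a vertex, and its other holes are filled independently. Therefore \eqref{eq:tutte} holds with
\begin{equation}\label{eq:q}
 q_d=t+\Theta_d,\qquad
 \Theta_d=\sum\phi(P,A)\,t^{v(P)}s^{e(P)}\prod F_\ell .
\end{equation}
The sum is over polymers with a distinguished stub that lies in a hole with $d$ stubs. The product is over the other holes, and $\ell$ is their number of stubs. Likewise,
\begin{equation}\label{eq:M}
 M=\sum_{\ell\ge0}F_\ell+\Theta_0,\qquad
 \Theta_0=\sum\phi(P,A)\,t^{v(P)-1}s^{e(P)}\prod F_\ell .
\end{equation}
Here the sum is over polymers with a distinguished half-edge, and the product is over all holes. Equations \eqref{eq:E}, \eqref{eq:G} and \eqref{eq:q} determine $R$, $S$, $q$ and $F$ as formal power series in $s$.

Let $\cK$ be the compact set of unperturbed solutions $(R,S,s,t,p)$ with $|s|\le s_c(t)$ and with $t,p$ real in their ranges.

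\begin{proposition}\label{prop:maps}
(a) On a thin neighbourhood of $\cK$, equations \eqref{eq:G} and \eqref{eq:q} define $q$, $F$ and $M$ as analytic functions of $(R,S,s,t,p)$. The resulting functions $sE_1$, $sE_2$ and $M$ are close to the unperturbed ones.

(b) Near the real set $0\le R\le R_c(t)$, system \eqref{eq:E} defines $s$ and $M$ as analytic functions of $(R,t,p)$ that are close to the unperturbed ones. There is an analytic function $R_*(t,p)$, close to $R_c(t)$, such that
\[
 \partial_Rs=\partial_RM=0\qquad\text{at }R=R_*(t,p).
\]
\end{proposition}

\begin{proof}
(a) Fix a real value $t_1$ of $t$, with its constants $s_c$, $c$ and $f_\ell$. Put $\lambda=r^{-7}$ and consider the domain
\begin{equation}\label{eq:domain}
 |t|\le e^\lambda t_1,\qquad |s|\le e^\lambda s_c,\qquad |p|+|1-p|\le e^\lambda,\qquad
 |F_\ell|\le e^{\lambda\ell}f_\ell\quad(\ell\ge1).
\end{equation}
We use the norms
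\[
 \|q\|=\sum_{d\ge1}|q_d|(ce^\lambda)^d,\qquad \|F\|=\sup_{\ell\ge1}|F_\ell|(ce^{\lambda/2})^{-\ell}.
\]
Apply \eqref{eq:phi} and the bound $c^d\le Cd^{5/2}f_d$, and move the root of each polymer to a vertex of $A$. On the domain \eqref{eq:domain} this gives
\[
 |\Theta_0|+\|\Theta\|\le C\sum_N\mu(N)\sum_{A\ni o}|B_{3r}(A)|^{7/2}\,e^{C\lambda|B_{3r}(A)|}.
\]
The right-hand side is negligible by Lemma \ref{lem:cluster}.

By \eqref{eq:fasym}, the last condition in \eqref{eq:domain} holds within distance $\lambda^3$ of any sequence with $|F_\ell|\le f_\ell$. At the points of $\cK$ with $t=t_1$ we have $|F_\ell|\le f_\ell$ and $|S|+2|\omega|\le c$, by positivity. By \eqref{eq:Gbound}, $G$ is a bounded analytic map between the two normed spaces for $|S|+2|\omega|\le ce^{\lambda/2}$ and bounded $\|q\|$.

Cauchy's estimates now show that, on a thin neighbourhood of these points, the map
\[
 \theta\longmapsto\Theta\big(t,s,p,G(R,S,t+\theta)\big)
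\]
is negligible and has a negligible Lipschitz constant on a ball of radius $r^{-K}$. It therefore has a unique fixed point there, which is analytic and negligible. The estimates are uniform in $t_1$, and the local solutions agree by uniqueness. This proves (a).

(b) By (a) and (U2), we can solve \eqref{eq:E} for $(S,s)$. The simple zero of $\partial_Rs$ persists, and it defines $R_*$.

Let a dot denote the derivative in $R$ along the solution, at $R=R_*$. There $\dot s=0$, so differentiating \eqref{eq:E} shows that the $(R,S)$-differentials of $E_1$ and $E_2$ in the direction $(1,\dot S)$ are $O(\|\dot q\|)$. By \eqref{eq:stationary} and \eqref{eq:Gbound}, it follows that $\|\dot F\|\le C\|\dot q\|$.

On the other hand, $\dot q$ is the image of $\dot F$ under the derivative of $\Theta$ in $F$, which has negligible norm. Hence $\dot F=0$, and \eqref{eq:M} gives $\dot M=0$.
\end{proof}

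Near $s=0$, the analytic functions of Proposition \ref{prop:maps} are the sums of the combinatorial series, because the formal solution is unique.

%
%
\section{Equations for $\cH$-free planar graphs}\label{sec:graphs}

We now work in setting (II). Call an analytic function of $(R,t,p)$ \emph{flat} if its derivative in $R$ vanishes on the surface $R=R_*(t,p)$.

\subsection{3-connected graphs}

Consider 3-connected planar graphs whose edges are real or virtual, and in which the real edges form no forbidden copy. Let $T(t,a,b)$ be their exponential generating function, where $a$ marks real edges and $b$ marks virtual edges. Put $z=a+b$ and $p=a/z$.

\begin{lemma}\label{lem:T}
The functions $z$, $\partial_aT$, $\partial_bT$ and $\partial_tT$ extend to flat functions of $(R,t,p)$ that are close to the unperturbed ones.
\end{lemma}

\begin{proof}
The probability that a map has no bad vertex is a product over its 3-connected components. Hence \eqref{eq:decomp} remains valid, with $T(t,pz,(1-p)z)$ in place of $T(t,z)$. It expresses $z$ and $J=\partial_zT(t,pz,(1-p)z)$ rationally in $t$, $s$ and $M$, with only a removable singularity at $R=0$. By Proposition \ref{prop:maps}(b), $z$ and $J$ are flat and close to the unperturbed functions.

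Since $z=0$ at $R=0$, we have $T=\int_0^RJz_R\,dR$. Therefore the derivative of $T$ in $p$, at fixed $z$ and $t$, is
\[
 \int_0^R(J_pz_R-J_Rz_p)\,dR .
\]
The integrand vanishes on $R=R_*$, so this function is flat. It is also close to its unperturbed counterpart. The same argument applies with $t$ in place of $p$. Finally, $\partial_aT$ and $\partial_bT$ are combinations of $J$ and of the derivative in $p$, with coefficients that are rational in $z$ and $p$. The singularity at $R=0$ is again removable.
\end{proof}

\subsection{2-connected and connected graphs}

A 3-connected subgraph of a graph lies in a single 3-connected component. Declare an edge of a component real when its ends are adjacent in the graph. The graph is then $\cH$-free if and only if no component contains a forbidden copy made of real edges. The same is true for induced copies.

Let $t$ mark vertices and $y$ mark edges. Let $a$ and $b$ now count the $\cH$-free networks with adjacent and with non-adjacent poles, respectively. A network is an optional edge between the poles together with a set of series and polyhedral networks. The root edge of each polyhedral part is real exactly when the optional edge is present. As in \cite{BGW}, this gives
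\begin{equation}\label{eq:networks}
 \log\frac ay=\frac{tz^2}{1+tz}+\frac2{t^2}\,\partial_aT,\qquad
 \log(1+b)=\frac{tz^2}{1+tz}+\frac2{t^2}\,\partial_bT .
\end{equation}
The generating function $B(t,y)$ of $\cH$-free blocks, including the single edge, satisfies $\partial_yB=t^2a/(2y)$.

Equations \eqref{eq:networks} say that $\partial_a\Psi=\partial_b\Psi=0$, where
\[
 \Psi=T+\frac12\log(1+tz)-\frac{tz}2+\frac{t^2z^2}4+\frac{t^2}2\Big(a-a\log\frac ay+b-(1+b)\log(1+b)\Big).
\]
Along the solution, $\Psi$ has derivative $t^2a/(2y)$ in $y$ and vanishes at $y=0$. Hence $B=\Psi$ and $\partial_tB=\partial_t\Psi$.

Set $y=1$. Let $C(x)=\sum c_nx^n/n!$ and $C^\bullet(x)=xC'(x)$. The decomposition into blocks gives $C^\bullet=x\exp(B'(C^\bullet))$. Thus $t=C^\bullet(x)$ is determined by
\begin{equation}\label{eq:system}
 \partial_a\Psi=0,\qquad \partial_b\Psi=0,\qquad x=t\exp(-\partial_t\Psi).
\end{equation}

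%
%
\section{Asymptotic enumeration}\label{sec:asymptotic}

We first record the analytic lemma that produces the exponent.

\begin{lemma}\label{lem:analytic}
Let $x(R)$ and $u(R)$ be real analytic near $R_*$. Suppose that $x(R_*)=\rho>0$, $x'(R_*)=u'(R_*)=0$ and $x''(R_*)<0$. Then, on the branch $R<R_*$, the function $u$ is analytic in $X=\sqrt{1-x/\rho}$, and
\[
 u=u_0+u_2X^2+u_3X^3+O(X^4).
\]
The coefficients $u_2$ and $u_3$ depend continuously on $\rho$ and on the derivatives of $x$ and $u$ at $R_*$ of order at most three.

Suppose moreover that $u_3\neq0$ and that this branch is the sum of a power series with radius of convergence $\rho$ and no other singularity on $|x|=\rho$. Then
\[
 [x^n]u\sim\frac{3u_3}{4\sqrt\pi}\cdot n^{-5/2}\cdot\rho^{-n}.
\]
\end{lemma}

\begin{proof}
The function $X$ is analytic in $R$ with a simple zero at $R_*$, so it can be inverted. The linear term of $u$ vanishes because $u'(R_*)=0$. The estimate is the transfer theorem \cite[Chapter VI]{FS}.
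\end{proof}

\paragraph{Proof of Theorem \ref{thm:families}.}
Suppose that no constant $A$ works. Then there is a sequence of counterexamples along which $h\to\infty$ and $\varepsilon(\cH)$ is negligible. The least order of a member of $\cH$ also tends to infinity. By Lemma \ref{lem:rare}, the results of Sections \ref{sec:maps} and \ref{sec:graphs} apply. We show that the conclusion holds for all but finitely many terms of the sequence, which is a contradiction.

\emph{The unperturbed curve.}
Without forbidden graphs, $\partial_aT=\partial_bT$. The first two equations of \eqref{eq:system} then reduce to $p=(1+z)/(2z)$ and to the equation $z=D(t)$ for planar networks. They hold at the point $(R_c(t_0),t_0,p_0)$, where $p_0\approx0.957$. We take for the range of $p$ an interval around $p_0$.

On the surface $R=R_c(t)$, the equation for networks is equivalent to $Y(\tau)=1$, and $Y'(\tau_0)\neq0$. Together with flatness, this shows that the Jacobian of the two equations in $(t,p)$ is invertible at this point. So they define a curve $(t(R),p(R))$ on a fixed interval $[R_1,R_c(t_0)]$, and \eqref{eq:system} defines $x(R)$.

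By (U2), $z_c(t)-z$ has a double zero in $R$ at $R_c(t)$. Since $z_c$ is decreasing and $0<D'(t_0)<\infty$, the function $t_0-t(R)$ has a double zero at $R_c(t_0)$. By \eqref{eq:GN}, so does $\gamma^{-1}-x(R)$. Choosing $R_1$ close enough to $R_c(t_0)$, we have $x'(R)>0$ on $[R_1,R_c(t_0))$.

\emph{The perturbed curve.}
By Lemma \ref{lem:T}, system \eqref{eq:system} is close to the unperturbed system. It therefore defines functions $t(R)$, $p(R)$ and $x(R)$ that are close to the previous ones. This curve meets the surface $R=R_*(t,p)$ at a single point, with parameter $R_*$.

All the functions in \eqref{eq:system} are flat, so $t'(R_*)=p'(R_*)=x'(R_*)=0$. By closeness, $x''(R_*)<0$ and $x'>0$ on $[R_1,R_*)$. Put $\rho=x(R_*)$ and $t_*=t(R_*)$. Lemma \ref{lem:analytic} gives
\begin{equation}\label{eq:expansion}
 t=t_*-c_2'X^2+c_3'X^3+O(X^4),\qquad X=\sqrt{1-x/\rho}.
\end{equation}
Here $c_2'$ and $c_3'$ tend to the constants of \eqref{eq:GN}, so they are positive.

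\emph{Identification with the generating function.}
Fix $x_1<\gamma^{-1}$ corresponding to an interior point of the unperturbed curve. The $\cH$-free series are dominated by the unperturbed ones, and they agree with them to an order that tends to infinity. So, for $x$ near $x_1$, their values $(t,a,b)$ converge to the unperturbed values.

At these points the series $T$ converges, and by analytic continuation its derivatives are the functions of Lemma \ref{lem:T}. The values $(t,a,b)$ satisfy \eqref{eq:system}, so by local uniqueness they lie on the perturbed curve. Thus $C^\bullet(x)$ continues analytically along $[0,\rho)$ and has the expansion \eqref{eq:expansion} at $\rho$. By Pringsheim's theorem, its radius of convergence is $\rho$.

\emph{The rest of the circle.}
The identity $C^\bullet=x\exp(B'(C^\bullet))$ has non-negative coefficients, so $B'(t_*)$ is finite. Differentiating it on $(0,\rho)$ gives $t_*B''(t_*)\le1$.

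Let $|x|=\rho$ with $x\ne\rho$. Since $C^\bullet=x+x^2+\cdots$, the value $t=C^\bullet(x)$ satisfies $|t|<t_*$. So $B'$ is analytic at $t$ and $|tB''(t)|<1$. By the implicit function theorem, $C^\bullet$ is analytic at $x$.

Lemma \ref{lem:analytic} now applies to $C^\bullet$. Dividing its estimate by $n$ gives
\[
 c_n\sim\frac{3c_3'}{4\sqrt\pi}\cdot n^{-7/2}\cdot\rho^{-n}\cdot n!.
\]
Integrating \eqref{eq:expansion} shows that the first singular term of $C(x)$ is a non-zero multiple of $X^5$. A graph is $\cH$-free if and only if its connected components are, so the generating function of all $\cH$-free planar graphs is $\exp C(x)$. Its first singular term is $e^{C(\rho)}$ times that of $C(x)$. The transfer theorem gives $g_n\sim e^{C(\rho)}c_n$. \qed

\paragraph{Proof of Theorem \ref{thm:main}.}
Apply Theorem \ref{thm:families} to $\cH=\{H\}$. The hypothesis $0.995^h\le h^{-A}$ holds for all large $h$. \qed

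\paragraph{Proof of Theorem \ref{thm:maps}.}
Suppose again that no constant $A$ works. A condition on balls of radius $r$ is also a condition on balls of any larger radius. So there is a sequence of counterexamples along which $r\to\infty$ and $\mu(o\text{ is suspect})$ is negligible. This is setting (I).

By Proposition \ref{prop:maps}(b) and Lemma \ref{lem:analytic}, $M$ has an expansion
\[
 M=M_0+M_2X^2+M_3X^3+O(X^4),\qquad X=\sqrt{1-s/\sigma},
\]
where $\sigma-1/12$ is negligible. The expansion is valid in a slit disc of radius $r^{-K}$ around $\sigma$, for some fixed $K$. The coefficient $M_3$ tends to the corresponding coefficient for all rooted maps, which is positive \cite{Tut63}.

Now consider the points of the disc $|s|\le1/12$ at distance at least $r^{-K-1}$ from $1/12$. By (U1) and (U2), the inverse of the unperturbed Jacobian in $(R,S)$ is bounded there by a fixed power of $r$. By Proposition \ref{prop:maps}(a) and the contraction principle, $M$ continues analytically to a thin neighbourhood of these points. On the overlap, this continuation agrees with the expansion above, by uniqueness.

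Since $\sigma-1/12$ is negligible, $\sigma$ is the only singularity of $M$ in $|s|\le\sigma$. Lemma \ref{lem:analytic} gives the estimate for $m_n$, a contradiction. \qed

\end{document}
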